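\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title[Minimal commutants in large characteristic]
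{Minimal commutants for composition operators with large characteristic on the Hardy--Hilbert space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayart and Yao proved that a composition operator on the Hardy--Hilbert space of Dirichlet series has no minimal commutant if its symbol has characteristic $c\geq2$ and a range which stays away from the imaginary axis. We show that the second hypothesis cannot be removed: for every $c\geq2$, a generic compact composition operator of characteristic $c$ has a minimal commutant. We also extend their theorem. The commutant is not even commutative if the range of some iterate stays away from the axis, or if the symbol omits one prime.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Composition operators on Dirichlet series}
Write $\CC_\theta=\{s:\re s>\theta\}$. The space $\HH^2$ of Hedenmalm, Lindqvist and Seip \cite{hls} consists of the Dirichlet series $f=\sum_{n\geq1}a_nn^{-s}$ with $\|f\|^2=\sum|a_n|^2<\infty$. Its multiplier algebra is, isometrically, the algebra $\HH^\infty$ of Dirichlet series which are bounded on $\CC_0$.

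Gordon and Hedenmalm \cite{gh} determined the holomorphic self-maps $\varphi$ of $\CC_{1/2}$ for which $C_\varphi f=f\circ\varphi$ is bounded on $\HH^2$; we use their theorem in the form given in \cite{qs}. Such a map can be written
\[
\varphi(s)=cs+\psi(s),
\]
where $\psi$ is a Dirichlet series and $c\geq0$ is an integer, the \textbf{characteristic} of $\varphi$. For $c\geq1$, boundedness holds exactly when $\psi$ converges uniformly on every $\CC_\veps$, $\veps>0$, and $\re\psi\geq0$ on $\CC_0$. In that case $C_\varphi$ is a contraction. We denote this class of symbols by $\G_c$, and the constant term of $\psi$ by $\psi(\infty)$.

\subsection{Commutant of composition operators with large characteristic}
For a bounded operator $A$, let $\{A\}'$ be its commutant and $\alg(A)$ the algebra of polynomials in $A$. One says that $A$ has a \textbf{minimal commutant} if $\alg(A)$ is dense in $\{A\}'$ for the weak operator topology. Lacruz, Le\'on-Saavedra, Petrovic and Rodr\'iguez-Piazza \cite{llpr} studied this property for composition operators on $H^2(\DD)$, and Bayart and Yao \cite{by} took up the problem on $\HH^2$. They found many symbols of characteristic $1$ with a minimal commutant. In larger characteristic they proved the following.

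\begin{theoremA}[{\cite[Theorem 1.2]{by}}]
If $c\geq2$, $\varphi\in\G_c$ and $\varphi(\CC_0)\subset\CC_\veps$ for some $\veps>0$, then the commutant of $C_\varphi$ is not minimal.
\end{theoremA}

The same conclusion holds for all affine symbols with $c\geq 2$ \cite[Corollary 6.3]{by}. Subsequent work has dealt with linearizable symbols in several variables \cite{bwy} and with diagonal operators \cite{wy}. To our knowledge, no symbol of characteristic $c\geq2$ was known to give a minimal commutant, and it is tempting to regard the hypothesis on the range in Theorem A as an artefact of the proof.

Our main result shows that this is not so. Let $\K_c$ be the set of $\varphi\in\G_c$ such that $C_\varphi$ is compact, with the distance
\[
\dist(\varphi,\tilde\varphi)=\|C_\varphi-C_{\tilde\varphi}\|+|\psi(\infty)-\tilde\psi(\infty)|.
\]
This is a complete metric space (Lemma \ref{lem:complete}).

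\begin{theorem}\label{thm:main}
Let $c\geq2$. The symbols $\varphi\in\K_c$ for which $C_\varphi$ has a minimal commutant contain a dense $G_\delta$ subset of $\K_c$.
\end{theorem}

Thus the hypothesis on the range in Theorem A can be neither removed nor weakened to the compactness of $C_\varphi$. Moreover, every operator covered by Theorem A is a norm limit of composition operators of the same characteristic with a minimal commutant.

Theorem A can nevertheless be extended to further symbols, with a stronger conclusion.

\begin{theorem}\label{thm:large}
Let $c\geq2$ and $\varphi(s)=cs+\sum_nc_nn^{-s}\in\G_c$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] some iterate of $\varphi$ maps $\CC_0$ into a half-plane $\CC_\veps$, $\veps>0$;
\item[(b)] there is a prime $q$ such that $c_n=0$ for all multiples $n$ of $q$.
\end{itemize}
Then $\{C_\varphi\}'$ is not commutative. In particular, it is not minimal.
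\end{theorem}

Case (b) puts no restriction on the range and includes every symbol for which $\psi$ is a Dirichlet polynomial. In case (a), non-minimality alone can also be deduced from \cite[Theorem 6.2]{by}. For affine symbols, non-commutativity is implicit in \cite[Section 9]{by}.

Theorem \ref{thm:main} is proved by a category argument. Such arguments are familiar for general operators \cite{em}; compare also the density theorem of Herrero recalled in \cite{wy}. Here the difficulty is that only perturbations of the symbol are allowed. We use the fact that a contraction $X$ commuting with $T$ satisfies $\|T^kXh\|\leq\|T^kh\|$ for all $k$. For a composition operator, $\|T^kh\|^2$ is the integral of $|h|^2$ against a measure on a polydisc. A small perturbation of the symbol makes these measures concentrate, at different times $k$, on prescribed complex curves. The resulting inequalities force $X$ to be a power series in $T$.

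\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and gives two lemmas on the space $\K_c$.
\item Section \ref{sec:large} proves Theorem \ref{thm:large}. The argument also answers a question of \cite{by} on the disc.
\item Section \ref{sec:series} shows that, for a dense set of symbols, a bounded formal power series in $C_\varphi$ converges in norm.
\item Section \ref{sec:model} constructs, near any symbol of this set, a model symbol whose range reaches the boundary.
\item Section \ref{sec:perturb} perturbs the model and obtains inequalities for limits of commuting operators.
\item Section \ref{sec:rigid} identifies the operators which satisfy these inequalities.
\item Section \ref{sec:proof} proves Theorem \ref{thm:main} and lists what remains open.
\end{itemize}

\section{The space of compact symbols}\label{sec:prelim}

\subsection{Notation}
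From now on $c\geq2$ is fixed. The letters $C$ and $\kappa$ denote positive constants which may change from line to line. Weak convergence of operators refers to the weak operator topology, in which the set of contractions is compact and metrizable.

For $\varphi\in\G_c$ we have $n^{-\varphi}=n^{-cs}n^{-\psi}$, so that
\begin{equation}\label{eq:triang}
C_\varphi(n^{-s})=n^{-\psi(\infty)}n^{-cs}+\big(\text{terms $m^{-s}$ with $n^c\mid m$ and $m>n^c$}\big).
\end{equation}
Hence $C_\varphi=1\oplus T_\varphi$ on $\CC\oplus\HH_0^2$, where $\HH^2_0$ is the closed span of the $n^{-s}$, $n\geq2$. Let $\Pi_N$ be the orthogonal projection onto the span of $2^{-s},\dots,N^{-s}$. Then $\Pi_NT_\varphi=\Pi_NT_\varphi\Pi_N$, and $\Pi_NT_\varphi^k=0$ when $2^{c^k}>N$.

Let $\varphi^{[k]}$ be the $k$-th iterate of $\varphi$. By \cite[Theorem 1.1(ii)]{by} and its proof, the \textbf{K\"onigs map}
\begin{equation}\label{eq:konigs}
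u=\lim_{k\to\infty}c^{-k}\varphi^{[k]}=s+\sum_{k\geq0}c^{-k-1}\psi\circ\varphi^{[k]}
\end{equation}
belongs to $\G_1$ and satisfies $u\circ\varphi=cu$. The convergence is uniform on each $\CC_\veps$.

We use Bohr's correspondence in finitely many variables. Let $p_1,\dots,p_d$ be the first $d$ primes. If $n=p_1^{n_1}\cdots p_d^{n_d}$, $z\in\CC^d$ and $s\in\CC$, set
\[
z(n)=z_1^{n_1}\cdots z_d^{n_d},\qquad z^c=(z_1^c,\dots,z_d^c),\qquad [z,s]=(z_1p_1^{-s},\dots,z_dp_d^{-s}).
\]
We also set
\[
P=p_1\cdots p_d,\qquad Z=z_1\cdots z_d,\qquad \omega=\pi/\log P.
\]
Identifying $n^{-s}$ with $z(n)$ embeds $H^2(\DD^d)$ in $\HH^2$ and the polydisc algebra $A(\DD^d)$ in $\HH^\infty$. Every $\psi\in A(\DD^d)$ with $\re\psi\geq0$ thus defines a symbol $\varphi=cs+\psi\in\G_c$. By \eqref{eq:triang}, $H^2(\DD^d)$ reduces $C_\varphi$, and on this subspace
\[
C_\varphi h=h\circ\Phi,\qquad \Phi(z)=[z^c,\psi(z)].
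\]

\subsection{Useful lemmas}
If $\re\psi\geq\veps>0$ on $\CC_0$, then $C_\varphi=C_{\varphi-\veps}C_{s+\veps}$ is compact. If in addition $\psi$ is a Dirichlet polynomial, we call $\varphi$ \textbf{regular}. By Kronecker's theorem and the minimum principle, $\re\psi\geq\veps$ then holds on the closed polydisc.

\begin{lemma}\label{lem:complete}
The space $\K_c$ is complete, and the regular symbols are dense in it.
\end{lemma}

\begin{proof}
Let $(\varphi_j)$ be a Cauchy sequence. Then $C_{\varphi_j}$ converges to a compact operator $A$, and $2^{\psi_j(\infty)-\psi_j}$ converges in $\HH^2$. On a remote half-plane these functions stay within $1/2$ of $1$ and converge uniformly. Taking logarithms, $\psi_j$ converges there uniformly to a Dirichlet series $\psi$ with $\psi(\infty)=\lim\psi_j(\infty)$. Since $\re\psi_j\geq0$, Vitali's theorem gives locally uniform convergence on $\CC_0$. So $Af=f\circ\varphi$ with $\varphi=cs+\psi$, and $\varphi\in\K_c$ by the Gordon--Hedenmalm theorem.

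Let $\varphi\in\K_c$ and $\varphi_\sigma=\varphi(\cdot+\sigma)$. By compactness, $C_{\varphi_\sigma}=C_{s+\sigma}C_\varphi$ tends to $C_\varphi$ in norm as $\sigma\to0^+$, so $\varphi_\sigma\to\varphi$. The function $\varphi_\sigma-cs$ has real part at least $c\sigma$ and is a uniform limit of Dirichlet polynomials on $\CC_0$. Finally, let $g\in\HH^\infty$ with $0<\|g\|_\infty<c\sigma$. The map $w\mapsto C_{\varphi_\sigma+wg}$ is holomorphic and contraction-valued for $|w|<c\sigma/\|g\|_\infty$. By the Schwarz lemma, $\|C_{\varphi_\sigma+g}-C_{\varphi_\sigma}\|\leq2\|g\|_\infty/(c\sigma)$.
\end{proof}

A regular symbol may be changed arbitrarily near $\{Z=1\}$ at little cost in norm.

\begin{lemma}\label{lem:slab}
Let $\varphi_0=cs+\psi_0$ be regular, with $\psi_0\in A(\DD^d)$. There is $C=C(\varphi_0,d)$ such that the following holds for small $\veps>0$. If $\psi\in A(\DD^d)$, $\re\psi\geq0$ and $|\psi-\psi_0|\leq\veps$ on $\{z\in\TT^d:|1-Z|\geq\veps\}$, then $\|C_\varphi-C_{\varphi_0}\|^2\leq C\veps$.
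\end{lemma}

\begin{proof}
Let $f=\sum a_nn^{-s}$ be a Dirichlet polynomial of norm $1$. We integrate over a torus $\TT^{d'}$, $d'\geq d$, carrying all its variables; $Z$ still denotes $z_1\cdots z_d$. The Poisson integral in $\CC_0$ of $t\mapsto|f([z^c,it])|^2$ is
\[
W_z(s)=1+2\re\sum_{m>n}a_m\overline{a_n}\,z(m^c)\overline{z(n^c)}\,(m/n)^{-s},
\]
and $|f([z^c,s])|^2\leq W_z(s)$. Since $m^c\nmid n^c$ for $m>n$, we have $\int W_z(\psi(z))\,dz=1$. The same holds with $\psi_0$, or the constant $1$, in place of $\psi$.

Let $B=\{|1-Z|<\veps\}$. The values of $\psi_0$ lie in a compact subset of $\CC_0$. The inequalities of Harnack and Cauchy therefore give $W_z(\psi_0(z))\leq CW_z(1)$ everywhere and, for $z\notin B$,
\[
|W_z(\psi(z))-W_z(\psi_0(z))|+|C_\varphi f(z)-C_{\varphi_0}f(z)|^2\leq C\veps W_z(1).
\]
Also $W_z(1)\leq CW_{[z,it]}(1)$ for $|t|\leq\omega$, and at least $\kappa/\veps$ of the translates $[B,it]$, $|t|\leq\omega$, are pairwise disjoint. Hence $\int_BW_z(1)\,dz\leq C\veps$, and
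\[
\int_BW_z(\psi(z))\,dz=1-\int_{\TT^{d'}\setminus B}W_z(\psi(z))\,dz\leq\int_BW_z(\psi_0(z))\,dz+C\veps\leq C\veps.
\]
So the integral of $|C_\varphi f-C_{\varphi_0}f|^2$ is at most $C\veps$ both on $B$ and off $B$.
\end{proof}

\section{Symbols with a non-commutative commutant}\label{sec:large}

The constructions below are modelled on the intertwiners of weighted shifts in \cite{sw} and \cite[Section 9]{by}.

\begin{proof}[Proof of Theorem \ref{thm:large}]
It is enough to work with $T=T_\varphi$.

(a) If $\varphi^{[l]}(\CC_0)\subset\CC_\veps$, then $\|T^kn^{-s}\|\leq n^{-\veps c^{k-l}}$ for $k\geq l$. For a prime $p$ and $f=\sum a_nn^{-s}$, put $f_{(p)}(z)=\sum_ka_{p^k}z^k$. By \eqref{eq:triang}, $(Tf)_{(p)}=f_{(p)}\circ\phi$ with $\phi=(p^{-\varphi})_{(p)}$. The function $B=(p^{-u})_{(p)}$ has a simple zero at $0$ and satisfies $B\circ\phi=B^c$.

Let $L_{p,k}(f)$ be the coefficient of $w^{c^k}$ in the germ $f_{(p)}\circ B^{-1}(w)$. Then
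\[
L_{p,0}\,T=0,\qquad L_{p,k+1}\,T=L_{p,k},\qquad \|L_{p,k}\|\leq A_p^{c^k}
\]
for some constant $A_p$, the last bound being Cauchy's inequality. Consequently, for every sufficiently large prime $q$, the series
\[
X_{p,q}f=\sum_{k\geq0}L_{p,k}(f)\,T^k(q^{-s})
\]
converges in operator norm and $X_{p,q}$ commutes with $T$.

Choose primes $2<q<r$ such that $X_{2,q}$ and $X_{q,r}$ exist. The range of $X_{q,r}$ involves only multiples of $r$, so $X_{2,q}X_{q,r}=0$. On the other hand, the coefficient of $r^{-s}$ in $X_{q,r}X_{2,q}(2^{-s})$ is $L_{2,0}(2^{-s})L_{q,0}(q^{-s})\neq0$.

(b) Let $H_j$ be the closed span of the $n^{-s}$ for which $q$ has exponent exactly $j$ in $n$. Then $TH_j\subset H_{cj}$. If $R_k$ is the projection onto $H_{c^k}$, we get $R_0T=0$ and $R_{k+1}T=TR_k$. By \eqref{eq:konigs}, $u-s$ also omits $q$. So multiplication by $q^{-c^{k+1}u}$ is a contraction from $H_{c^k}$ into $H_{(c+1)c^k}$. It follows that
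\[
Xf=\sum_{k\geq0}R_kf,\qquad Yf=\sum_{k\geq0}q^{-c^{k+1}u}R_kf
\]
are contractions commuting with $T$. They satisfy $XY=0$ and $YX=Y\neq0$.
\end{proof}

In \cite[Corollary 8.5]{by} the next statement is proved when $\phi$ vanishes only at the origin, and \cite[Question 8.7]{by} asks whether this restriction is needed.

\begin{proposition}
Let $\phi:\DD\to\DD$ be holomorphic, with a zero of order $c\geq2$ at $0$, and suppose that $\|\phi^{[l]}\|_\infty<1$ for some $l$. Then the commutant of $C_\phi$ on $H^2(\DD)$ is not minimal.
\end{proposition}

\begin{proof}
B\"ottcher's theorem gives a germ $B$ with a simple zero at $0$ and $B\circ\phi=B^c$. Let $L_k(f)$ be the coefficient of $w^{c^k}$ in $f\circ B^{-1}$. Since $|\phi(z)|\leq|z|^c$, the argument above shows that $Xf=\sum_kL_k(f)C_\phi^k(z^n)$ is bounded and commutes with $C_\phi$ when $n$ is large. Take such an $n$ which is not a power of $c$, and a polynomial $f$ with $f\circ B^{-1}=w+O(w^{n+1})$. The coefficient of $w^n$ in $(Af)\circ B^{-1}$ is a weakly continuous functional of $A$. It vanishes on $\alg(C_\phi)$ but not at $X$.
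\end{proof}

\section{Power series in a composition operator}\label{sec:series}

For $N\geq2$, $T=T_\varphi$ and a bounded operator $X$ on $\HH_0^2$, set
\[
\delta_N(X,T)=\inf_{Y\in\alg(T)}\|\Pi_N(X-Y)\Pi_N\|.
\]
The matrices $\Pi_NT^k\Pi_N=(\Pi_NT\Pi_N)^k$ vanish for $2^{c^k}>N$. The remaining ones are linearly independent, because $T^k(2^{-s})$ begins with a nonzero multiple of $2^{-c^ks}$. This has two consequences. First, $\delta_N(X,T_\varphi)$ is continuous under entrywise convergence of $X$ and $T_\varphi$. Second, if $\delta_N(X,T)=0$ for all $N$, there is a single sequence $(\mu_k)$ such that
\begin{equation}\label{eq:formal}
\Pi_NX=\sum_{k\geq0}\mu_k\Pi_NT^k\qquad(N\geq2).
\end{equation}

\begin{proposition}\label{prop:series}
Let $\varphi$ be regular and let $X$ be a bounded operator satisfying \eqref{eq:formal}. Then $\sum_k\mu_kT^k$ converges to $X$ in norm.
\end{proposition}

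\begin{proof}
The entire function $\varphi$ maps some $\CC_{-\delta}$, $\delta>0$, into $\CC_0$. By \eqref{eq:konigs}, $u-s$ is bounded and holomorphic on $\CC_{-\delta}$. By the minimum principle,
\[
\sigma:=\inf_{\CC_0}\re(u-s)=\inf_{\CC_0}\re u>0.
\]
Put $g=2^{-u}$, so that $T^kg=g^{c^k}$, and let $G(w)=\sum_k\mu_kw^{c^k}$.

We first estimate the radius of convergence $r$ of $G$. In the notation of Section \ref{sec:large}, $(Xg)_{(2)}=G\circ g_{(2)}$ as formal power series. Since $g_{(2)}$ has a simple zero at $0$, we get $r>0$, and $Xg=G\circ g$ on a remote half-plane. The series $Xg$ involves finitely many primes, so it is holomorphic on $\CC_0$. Suppose that $r<2^{-\sigma}$. Join the remote half-plane to a point where $|g|>r$ by a path in $\CC_0$ avoiding the zeros of $g'$. At the first point of this path where $|g|=r$, the function $(Xg)\circ g^{-1}$ continues $G$ across its circle of convergence. This contradicts Hadamard's gap theorem \cite[Theorem 16.6]{rudin}, by which this circle is a natural boundary. Thus
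\begin{equation}\label{eq:mu}
|\mu_k|\leq C_\veps\,2^{(\sigma+\veps)c^k}\qquad\text{for every }\veps>0.
\end{equation}
From $u\circ\varphi^{[k]}=c^ku$ we get $\re\varphi^{[k]}\geq c^k\sigma-C$ on $\CC_0$. So $\|T^kf\|\leq C3^{-\sigma c^k}\|f\|$ when $f\perp2^{-s}$, and $\sum\mu_kT^k$ converges in norm on this hyperplane. As $g$ lies outside the hyperplane, it remains to prove that $\sum\mu_kg^{c^k}$ converges in $\HH^2$.

For $\tau\in\RR$ let $\varrho(t)=\re u(t+i\tau)-\sigma$. Then $\varrho(t)\geq t$ for $t\geq0$. By Taylor's formula, $\varrho(t)+\varrho(-t)\geq-Ct^2$ for small $t$, uniformly in $\tau$. Fix a small $t>0$. For integers $n\geq2m\geq0$,
\[
n\varrho(t)+m\varrho(-t)\geq(n-m)t-Cmt^2\geq nt/4.
\]
Write $\langle g^n,g^m\rangle=\langle g^n(\cdot+t),g^m(\cdot-t)\rangle$, and express the right-hand side as a mean value in $\tau$. This gives $|\langle g^n,g^m\rangle|\leq2^{-(n+m)\sigma-nt/4}$. By \eqref{eq:mu},
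\[
D:=\sum_{k\neq l}|\mu_k\mu_l\langle g^{c^k},g^{c^l}\rangle|<\infty.
\]
The series $(Xg)(\cdot+t)=\sum_k\mu_kg^{c^k}(\cdot+t)$ converges uniformly on $\CC_0$, so the same shift gives $\langle Xg,g^m\rangle=\sum_k\mu_k\langle g^{c^k},g^m\rangle$. The partial sums $S_j=\sum_{k\leq j}\mu_kg^{c^k}$ therefore satisfy $|\langle Xg-S_j,S_j\rangle|\leq D$, and hence are bounded. It follows that $\sum_k\|\mu_kg^{c^k}\|^2\leq\sup_j\|S_j\|^2+D<\infty$. Together with $D<\infty$, this shows that $(S_j)$ is a Cauchy sequence.
\end{proof}

\section{A model symbol}\label{sec:model}

\subsection{Definition and linearization}
In Sections \ref{sec:model}--\ref{sec:rigid} we fix a regular symbol $\varphi_0=cs+\psi_0$. We take $d$ so large that $\psi_0\in A(\DD^d)$. Choose $b\in(0,1]$, independent of $d$, such that $b\leq\re(1/\psi_0)\leq|1/\psi_0|\leq1/b$ on $\overline\DD^d$. For a large $K$, set
\[
\psi_*=\Big(\frac1{\psi_0}+\frac1{K(1-Z)}\Big)^{-1}=\psi_0-\frac{\psi_0^2}{\psi_0+K(1-Z)}.
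\]
This function is holomorphic near $\overline\DD^d$, and on $\overline\DD^d$ it satisfies
\begin{equation}\label{eq:psistar}
\re\psi_*\geq b|\psi_*|^2,\qquad\tfrac12\min(b,K|1-Z|)\leq|\psi_*|\leq1/b.
\end{equation}
Let $\Phi(z)=[z^c,\psi_*(z)]$. Let $H$ and $A_0$ be the spaces of functions vanishing at $0$ in $H^2(\DD^d)$ and $A(\DD^d)$ respectively, and let $Th=h\circ\Phi$ on $H$. Put
\[
\lambda=c+K\log P,\qquad\alpha=\frac{\log c}{\log\lambda},\qquad\rho=c^{d-1}\lambda.
\]
We assume $\lambda\geq4$. The constants $C,\kappa$ may now depend on $\varphi_0$, $d$ and $K$.

The function $\psi_*$ vanishes on the group $E=\{x\in\TT^d:x_1\cdots x_d=1\}$. For $x\in E$ we have $\Phi([x,s])=[x^c,\phi_x(s)]$, where $\phi_x(s)=cs+\psi_*([x,s])$. On $\overline{\CC_0}$,
\begin{equation}\label{eq:taylor}
|\phi_x(s)-\lambda s|\leq C|s|^2,\qquad|\phi_x'(s)-\lambda|\leq C|s|.
\end{equation}
Let $\widehat E$ be the compact group of sequences $\bx=(x_k)_{k\in\ZZ}$ in $E$ with $x_{k+1}=x_k^c$. Its Haar measure is invariant under the shift $(S\bx)_k=x_{k+1}$, and each $x_k$ is Haar distributed on $E$.

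We need a version of Poincar\'e's classical linearization which tolerates small errors. Given $j\geq1$, $\bx\in\widehat E$, $\zeta\in\overline{\CC_0}$ and numbers $\eta_k$ with $\re\eta_k\geq0$ and $|\eta_k|\leq2$, define
\begin{equation}\label{eq:pseudo}
s_0=\lambda^{-j}\zeta,\qquad s_{k+1}=\phi_{x_{k-j}}(s_k)+\lambda^{1-j}\eta_k\quad(k\geq0).
\end{equation}

\begin{lemma}\label{lem:poincare}
There is a continuous map $\beta:\widehat E\times\overline{\CC_0}\to\overline{\CC_0}$, holomorphic in $\zeta\in\CC_0$ and vanishing at $\zeta=0$, with the following properties.
\begin{itemize}
\item[(i)] As $j\to\infty$, $s_j-\beta\big(\bx,\zeta+\sum_{k<j}\lambda^{-k}\eta_k\big)\to0$, uniformly in $\bx$, in $(\eta_k)$ and for bounded $\zeta$.
\item[(ii)] If $|s_0|\leq\omega$, then $\re s_j\geq\kappa|\zeta|^\alpha-C$. In particular, $\re\beta(\bx,\zeta)\geq\kappa|\zeta|^\alpha-C$.
\end{itemize}
\end{lemma}

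\begin{proof}
(i) Let $|\zeta|\leq A$; the implied constants may depend on $A$. Put $w_k=\lambda^{j-k}s_k$ and $\zeta'=\zeta+\sum_{k<j}\lambda^{-k}\eta_k$. By \eqref{eq:taylor},
\[
|w_{k+1}-w_k-\lambda^{-k}\eta_k|\leq C\lambda^{k-j}|w_k|^2.
\]
By induction, $|w_k|\leq A+5$ for $k\leq j-l$, where $l$ is independent of $j$. Hence $w_k=O(1)$ for all $k\leq j$, and $w_k=\zeta'+O(\lambda^{-k}+\lambda^{k-j})$.

Take a second sequence \eqref{eq:pseudo}, of length $j'\geq j$, with the same $\bx$ and the same $\zeta'$. Align the two sequences at their last terms. At the index $k=\lfloor j/2\rfloor$ of the first sequence, the rescaled terms differ by $O(\lambda^{-j/2})$. By \eqref{eq:taylor}, each later step multiplies the difference by $1+O(\lambda^{k-j})$ and adds $O(\lambda^{-k})$. So the last terms differ by $O(\lambda^{-j/2})$. With all the $\eta_k$ equal to zero, this proves that
\[
\beta(\bx,\zeta)=\lim_{j\to\infty}\phi_{x_{-1}}\circ\dots\circ\phi_{x_{-j}}(\lambda^{-j}\zeta)
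\]
exists, uniformly for bounded $\zeta$. If only the second sequence is unperturbed, letting $j'\to\infty$ gives (i).

(ii) We may assume that $|\zeta|$ is large, and in particular that $|\zeta|\geq 8$. Fix a small $\delta>0$ with $2\lambda\delta\leq\omega$. As long as $8\lambda^{-j}\leq|s_k|\leq\delta$,
\[
\Big|\frac{s_{k+1}}{\lambda s_k}-1\Big|\leq C|s_k|+\frac{2\lambda^{-j}}{|s_k|}\leq\frac12.
\]
So $|s_k|$ at least doubles at each such step, and these relative errors have a bounded sum. At the first index $k$ with $|s_k|>\delta$ we thus have $\kappa\lambda^{k-j}|\zeta|\leq|s_k|\leq\omega$. In particular $k<j$. The function $1-P^{-s}$ has no zero on $\{\delta\leq|s|\leq\omega\}$, so \eqref{eq:psistar} gives $\re s_{k+1}\geq\kappa$. Each further step multiplies the real part by at least $c$. Therefore $\re s_j\geq\kappa c^{j-k-1}\geq\kappa|\zeta|^\alpha$.
\end{proof}

Set $\Psi(\bx,\zeta)=[x_0,\beta(\bx,\zeta)]$. By construction,
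\begin{equation}\label{eq:conj}
\Phi(\Psi(\bx,\zeta))=\Psi(S\bx,\lambda\zeta).
\end{equation}
The function $\beta(\bx,\cdot)$ is not constant, so $\re\beta>0$ and $\Psi\in\DD^d$ when $\re\zeta>0$. By compactness and (ii), $\re\beta\geq\kappa(1+|\zeta|)^\alpha$ when $\re\zeta\geq1/\lambda$. Hence, for $h\in H$ and $r\geq0$,
\begin{equation}\label{eq:decay}
|(T^rh)(\Psi(\bx,\zeta))|\leq C\|h\|\exp\big(-\kappa c^r(1+|\zeta|)^\alpha\big)\qquad(\re\zeta\geq1/\lambda).
\end{equation}

\subsection{The K\"onigs map of the model}
On the polydisc, \eqref{eq:konigs} becomes
\[
U(z)=\Big[z,\ \sum_{k\geq0}c^{-k-1}\psi_*(\Phi^{[k]}(z))\Big].
\]
The coordinates of $U$ belong to $A_0$, its derivative at $0$ is invertible, and $U\circ\Phi=U^c$. We have $U(\Psi(\bx,\zeta))=[x_0,v(\bx,\zeta)]$, where $v(\bx,\zeta)=\lim_kc^{-k}\beta(S^k\bx,\lambda^k\zeta)$. The function $v$ is continuous, holomorphic in $\zeta$, and satisfies
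\begin{equation}\label{eq:v}
v(S\bx,\lambda\zeta)=cv(\bx,\zeta),\qquad|v-\beta|\leq1/b,\qquad\re v\geq\max(\re\beta,\kappa|\zeta|^\alpha).
\end{equation}

\begin{lemma}\label{lem:sector}
There is $M\geq1$, depending only on $b$ and $c$, such that $|v|\leq M\re v$ for every $d$ and every $K\geq K(d)$.
\end{lemma}

\begin{proof}
Let $\zeta\neq0$ and $s_k=\beta(S^k\bx,\lambda^k\zeta)$, $k\in\ZZ$. Then $s_{k+1}=cs_k+t_k$ with $t_k=\psi_*([x_k,s_k])$. Moreover $s_k\to0$ as $k\to-\infty$ and $|s_k|\to\infty$ as $k\to+\infty$. Let $\delta=\min(\omega,b/(2c))$ and let $k$ be the first index with $|s_k|>\delta$.

For large $K$ we have $K|1-P^{-s}|\geq2c|s|$ on $\{|s|\leq\delta\}$. By \eqref{eq:psistar}, $|t_{k-1}|\geq c|s_{k-1}|$. Hence $\delta<|s_k|\leq2|t_{k-1}|$ and $\re s_k\geq b\delta^2/4$. For large $K$ this gives $K|1-P^{-s_k}|\geq b$, and then $\re s_{k+1}\geq b^3/4$ by \eqref{eq:psistar}. On the other hand, $|s_{k+1}|\leq c^2+(c+1)/b$. By \eqref{eq:v}, $c^{k+1}v(\bx,\zeta)$ has real part at least $b^3/4$ and modulus at most $c^2+(c+2)/b$.
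\end{proof}

Since $M$ does not depend on $d$, we can assume in the next two sections that
\begin{equation}\label{eq:d}
d\geq8M+1,\qquad K\geq K(d).
\end{equation}

\section{Perturbations of the model}\label{sec:perturb}

\subsection{Filters}
Let $\mathcal A$ be the set of functions which are holomorphic on $\CC_0$, continuous on $\overline{\CC_0}\cup\{\infty\}$ and bounded by $1$. We give it the uniform norm. A \textbf{filter} is a finite sum
\[
I(x,\zeta)=\sum_l\mathbf 1_{B_l}(x)J_l(\zeta),
\]
where $J_l\in\mathcal A$ and the $B_l$ are disjoint Borel subsets of $E$ whose union contains no orbit $\{x^{c^k}:k\geq0\}$. Given $x\in E$ and $\zeta\in\overline{\CC_0}$, define $\zeta_0=\zeta$, $\zeta_{k+1}=\lambda\big(\zeta_k+1-I(x^{c^k},\zeta_k)\big)$, and
\[
\Gamma_x(\zeta)=\lim_{k\to\infty}\lambda^{-k}\zeta_k=\zeta+\sum_{k\geq0}\lambda^{-k}\big(1-I(x^{c^k},\zeta_k)\big).
\]
Then $\re\Gamma_x(\zeta)>0$ and $|\Gamma_x(\zeta)-\zeta|\leq4$. For $h\in H$, set
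\[
\|h\|_I^2=\int_{\widehat E}\int_\RR\big|h\big(\Psi(\bx,\Gamma_{x_0}(i\tau))\big)\big|^2\,d\tau\,d\bx\in[0,\infty].
\]

\begin{proposition}\label{prop:filter}
Let $I$ be a filter. There are $\psi_j\in A(\DD^d)$ with $\inf\re\psi_j>0$, converging uniformly to $\psi_*$, with the following property. Let $T_j$ be the restriction of $C_{cs+\psi_j}$ to $H$, and let $X_j$ be a contraction commuting with $T_j$. Then every weak cluster point $X$ of $(X_j)$ commutes with $T$ and satisfies
\begin{equation}\label{eq:filter}
\|Xh\|_I\leq\|h\|_I\qquad(h\in A_0).
\end{equation}
\end{proposition}

\begin{proof}
Identify $E$ with $\TT^{d-1}$ through the first $d-1$ coordinates. Let $F_{l,j}$ be the product of $Z^j$ and the Fej\'er mean of $\mathbf 1_{B_l}$ of order $j$ in each variable. This is a holomorphic polynomial of degree $O(j)$, and $F_{l,j}\to\mathbf 1_{B_l}$ in $L^1(E)$. We have $\sum_l|F_{l,j}|\leq1$ on $\TT^d$, hence on $\overline\DD^d$. Define
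\[
\eta^{(j)}(z)=1-\Big(1-\frac1j\Big)\sum_lF_{l,j}\big(z^{c^j}\big)\,J_l\Big(\frac{\lambda^j(1-Z)}{\log P}\Big),\qquad\psi_j=\psi_*+\lambda^{1-j}\eta^{(j)}.
\]
Then $\re\eta^{(j)}\geq1/j$ and $|\eta^{(j)}|\leq2$.

Pass to a subsequence along which $X_j\to X$ weakly and $F_{l,j}\to\mathbf 1_{B_l}$ almost everywhere on $E$. Clearly $T_j\to T$ strongly. By \eqref{eq:triang}, $T_j^*\to T^*$ strongly as well. So $X$ commutes with $T$.

Let $|\tau|\leq\omega\lambda^j$. The orbit of $[x_{-j},i\tau\lambda^{-j}]$ under $z\mapsto[z^c,\psi_j(z)]$ is $([x_{k-j},s_k])_{k\geq0}$, where $s_k$ is given by \eqref{eq:pseudo} with $\zeta=i\tau$ and $\eta_k=\eta^{(j)}([x_{k-j},s_k])$. The map $(x,t)\mapsto[x,it]$ carries the normalized measure of $E\times[-\omega,\omega]$ to the Haar measure of $\TT^d$. Hence
\begin{equation}\label{eq:normj}
2\omega\lambda^j\|T_j^jg\|^2=\int_{\widehat E}\int_{|\tau|\leq\omega\lambda^j}|g([x_0,s_j])|^2\,d\tau\,d\bx\qquad(g\in H).
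\end{equation}

Fix $\tau$, and fix $\bx$ such that $F_{l,j}(x_k)\to\mathbf 1_{B_l}(x_k)$ for all $k$ and $l$. Almost every $\bx$ has this property. We claim that, for each fixed $k$,
\[
\lambda^js_k\to\zeta_k\quad\text{and}\quad\eta_k\to1-I(x_k,\zeta_k)\qquad(j\to\infty),
\]
where $(\zeta_k)$ is the sequence defining $\Gamma_{x_0}(i\tau)$. The first limit is trivial for $k=0$. Assume it for some $k$. At $z=[x_{k-j},s_k]$ we have $\lambda^j(1-Z)/\log P\to\zeta_k$ and $z^{c^j}=[x_k,c^js_k]$. By Bernstein's inequality,
\[
F_{l,j}(z^{c^j})=F_{l,j}(x_k)+O\big(j(c/\lambda)^j\big).
\]
This gives the second limit. Then \eqref{eq:taylor} gives the first limit for $k+1$, and the claim follows.

By Lemma \ref{lem:poincare}(i), $[x_0,s_j]$ tends to the point $\Psi(\bx,\Gamma_{x_0}(i\tau))$ of $\DD^d$. Let $h\in A_0$. The Schwarz lemma gives $|h([x_0,s_j])|\leq\|h\|_\infty2^{-\re s_j}$. By Lemma \ref{lem:poincare}(ii) and dominated convergence, \eqref{eq:normj} with $g=h$ tends to $\|h\|_I^2$. Moreover $X_jh\to Xh$ locally uniformly on $\DD^d$. By Fatou's lemma, \eqref{eq:normj} with $g=X_jh$ has lower limit at least $\|Xh\|_I^2$. Since $\|T_j^jX_jh\|=\|X_jT_j^jh\|\leq\|T_j^jh\|$, we obtain \eqref{eq:filter}.
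\end{proof}

\subsection{Selecting one curve at a time}
Let $\mathfrak e=\{\theta\in\RR^d:\sum_k\theta_k=0\}$. For $\theta\in\mathfrak e$ and $J\in\mathcal A$, set
\[
\bx(\theta)=(e^{ic^k\theta})_{k\in\ZZ}\in\widehat E,\qquad\gamma_J(\zeta)=\zeta+1-J(\zeta)+\frac1{\lambda-1},
\]
and
\[
\|h\|_{\theta,J}^2=\int_\RR\big|h\big(\Psi(\bx(\theta),\gamma_J(i\tau))\big)\big|^2\,d\tau.
\]

\begin{proposition}\label{prop:select}
Let $\mathcal X$ be a weakly compact set of contractions commuting with $T$. Suppose that, for every filter $I$, some element of $\mathcal X$ satisfies \eqref{eq:filter}. Then there is $X\in\mathcal X$ such that
\begin{equation}\label{eq:local}
\|Xh\|_{\theta,J}^2\leq\sum_{r\geq0}\rho^r\|T^rh\|_{\theta,J}^2\qquad(h\in A_0,\ \theta\in\mathfrak e,\ J\in\mathcal A).
\end{equation}
\end{proposition}

\begin{proof}
Choose a dense sequence $(\theta_q,J_q)_{q\geq1}$ in $\mathfrak e\times\mathcal A$ such that the points $e^{ic^k\theta_q}$, $k\in\ZZ$, $q\geq1$, are pairwise distinct. At each step only countably many values of $\theta_q$ are forbidden. By \eqref{eq:decay}, both sides of \eqref{eq:local} are continuous in $(\theta,J)$, and the left side is weakly continuous in $X\in\mathcal X$. By compactness, it suffices to obtain \eqref{eq:local} for the finitely many pairs with $q\leq m$.

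We use a filter made of $m$ towers, in the manner of Rokhlin, the taller ones being much thinner. Let $L$ be a large integer. Let $D_q$ be the ball of $\mathfrak e$ with centre $\theta_q$ and radius $\exp(-qL^2)$, and let
\[
B_{q,k}=\{e^{ic^{-k}\theta}:\theta\in D_q\}\qquad(q\leq m,\ k\in\ZZ).
\]
The map $x\mapsto x^c$ sends $B_{q,k}$ onto $B_{q,k-1}$. For large $L$ the balls $c^{-k}D_q$ are pairwise disjoint in $\mathfrak e$. As $k\to+\infty$ they tend to $0$, near which the exponential map is injective. Hence, for each fixed $k_0$ and all large $L$, the sets $B_{q,k}$ with $k\geq-k_0$ are pairwise disjoint. For $k\geq0$ their measures are $|B_{q,k}|=c^{-(d-1)k}|B_{q,0}|$.

The $q$-th tower is the union of the $B_{q,k}$, $0\leq k\leq qL$. Define the filter $I=I_L$ to be $J_q$ on $B_{q,0}$, $1$ on the other levels of the towers, and $0$ elsewhere. The definition of $\Gamma_x$ gives the following.
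\begin{itemize}
\item[(a)] If $x$ lies in no tower, then $\re\Gamma_x\geq1$.
\item[(b)] If $x\in B_{q,k}$ with $0\leq k\leq qL$, then $\Gamma_x(\zeta)=\lambda^{-k}\Gamma_{x^{c^k}}(\lambda^k\zeta)$.
\item[(c)] If $x\in B_{q,0}$, then $\re\Gamma_x\geq1/\lambda$. Moreover $\Gamma_x-\gamma_{J_q}\to0$ as $L\to\infty$, uniformly in $x\in B_{q,0}$ and $\zeta$.
\end{itemize}

For $g\in H$, let $\mathcal M_{q,k}(g)$ be the mean value of $\int_\RR|g(\Psi(\bx,\Gamma_{x_0}(i\tau)))|^2d\tau$ over the set $\{\bx:x_{-k}\in B_{q,k}\}$. Use (b), \eqref{eq:conj} and the change of variables $(\bx,\tau)\mapsto(S^k\bx,\lambda^k\tau)$. For $0\leq k\leq\min(R,qL)$, the set $\{x_0\in B_{q,k}\}$ then contributes
\begin{equation}\label{eq:level}
|B_{q,0}|\,\rho^{-k}\,\mathcal M_{q,k}(T^{R-k}g)
\end{equation}
to $\|T^Rg\|_I^2$. By \eqref{eq:decay}, $\mathcal M_{q,k}(T^rg)\leq C\|g\|^2\exp(-\kappa c^r)$. For $k=qL-r$ with $r$ fixed, the set $\{x_{-k}\in B_{q,k}\}$ shrinks to $\bx(\theta_q)$ as $L\to\infty$. So (c) and \eqref{eq:decay} give
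\begin{equation}\label{eq:mean}
\mathcal M_{q,qL-r}(g_L)\to\|g\|_{\theta_q,J_q}^2\quad\text{whenever $g_L\to g$ weakly in $H$.}
\end{equation}

Fix $q\leq m$ and $h\in A_0$. Let $R=qL$ and $\veps_L=|B_{q,0}|\rho^{-R}$, so that $\veps_L\geq\exp(-CL^2)$. We split $\|T^Rh\|_I^2$ according to the position of $x_0$.

By \eqref{eq:level}, (a) and \eqref{eq:decay}, the towers $q'<q$ and the complement of all the towers contribute $O(\exp(-\kappa c^L))=o(\veps_L)$. For the towers $q'>q$, note that $\|T^Rh\|_\infty\leq\|h\|_\infty$. The integral in $\tau$ is thus bounded, by the Schwarz lemma and Lemma \ref{lem:poincare}(ii). So the tower $q'$ contributes $O(|B_{q',0}|)=O(e^{-L^2}|B_{q,0}|)=o(\veps_L)$. Only the tower $q$ remains, and \eqref{eq:level} and \eqref{eq:mean} yield
\[
\lim_{L\to\infty}\veps_L^{-1}\|T^Rh\|_I^2=\sum_{r\geq0}\rho^r\|T^rh\|_{\theta_q,J_q}^2.
\]

Let $X_L\in\mathcal X$ satisfy \eqref{eq:filter} for $I_L$, and let $X$ be a weak cluster point of $(X_L)$. Keeping only the level $B_{q,R}$ in \eqref{eq:level}, we get
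\[
\mathcal M_{q,R}(X_Lh)\leq\veps_L^{-1}\|T^RX_Lh\|_I^2=\veps_L^{-1}\|X_LT^Rh\|_I^2\leq\veps_L^{-1}\|T^Rh\|_I^2.
\]
By \eqref{eq:mean}, $X$ satisfies \eqref{eq:local} at $(\theta_q,J_q)$. The operator $X$ depends neither on $q$ nor on $h$, so the proof is complete.
\end{proof}

\section{Rigidity}\label{sec:rigid}

\subsection{Statement of the result}

\begin{proposition}\label{prop:rigid}
Let $X$ be a bounded operator on $H$ which commutes with $T$ and satisfies \eqref{eq:local}. There are complex numbers $\mu_r$ such that, for every $h\in A_0$, $Xh=\sum_{r\geq0}\mu_rT^rh$ locally uniformly on $\DD^d$.
\end{proposition}

Varying $\theta$ will show that, in the coordinates given by $U$, the operator $X$ sends $n^{-s}$ to a combination of the $n^{-c^rs}$. Varying $J$ will show that the coefficients do not depend on $n$. In this section $m$ and $n$ denote integers $\geq2$ with no prime factor above $p_d$.

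\subsection{Two lemmas in one variable}
Call $\ba\in\ZZ^d$ \textbf{admissible} if its entries have greatest common divisor $1$ and include both a positive and a negative number. For $n=\prod p_k^{n_k}$, put $a(n)=\sum_ka_kn_k$. Let
\[
\Sigma=\Big\{\xi\neq0:|\arg\xi|<\frac{\pi}{2(d-1)}\Big\}.
\]

\begin{lemma}\label{lem:unique}
Let $\ba$ be admissible.
\begin{itemize}
\item[(i)] Let $k\in\ZZ$. A bounded holomorphic function on $1+\Sigma$ which vanishes at $\log n$ for all $n\geq3$ with $a(n)=k$ is identically zero.
\item[(ii)] Let $t/2\pi$ be irrational. Let $F_r$, $r\geq0$, be holomorphic on $\Sigma$, with $\sum_r\sup_{1+\Sigma}|F_r|<\infty$. If $\sum_re^{ic^rta(n)}F_r(\log n)=0$ for all $n\geq3$, then every $F_r$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The integer solutions of $\sum_l a_ln_l=k$ form a coset of a lattice of rank $d-1$, and the span of this lattice meets the open positive orthant. So at least $\kappa R^{d-1}$ of the given zeros lie in $[1,R]$ when $R$ is large. Hence $\sum(\log n)^{-(d-1)}=\infty$ over these zeros. The map $\xi\mapsto(\xi-1)^{d-1}$ sends $1+\Sigma$ conformally onto $\CC_0$, and the images of the zeros violate the Blaschke condition.

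(ii) By (i), $\sum_re^{ic^rtk}F_r(\xi)=0$ for all $k\in\ZZ$ and $\xi\in1+\Sigma$. So the finite measure with mass $F_r(\xi)$ at $e^{ic^rt}$, $r\geq0$, is zero. These points are distinct, so $F_r(\xi)=0$.
\end{proof}

A continuous function $V$ on $\overline{\CC_0}$, holomorphic on $\CC_0$, is \textbf{sectorial} if
\[
\re V(\zeta)\geq\kappa\big(|V(\zeta)|+(1+|\zeta|)^\nu\big)
\]
for some $\kappa,\nu>0$. Given $\Lambda>0$ and any function $V$ on $i\RR$, we say that $y:(0,\infty)\to\CC$ is \textbf{$\Lambda$-bounded along $V$} if
\[
\Big\|\sum_lb_l\,y(\xi_l)e^{-\xi_lV}\Big\|_{L^2(i\RR)}\leq\Lambda\Big\|\sum_lb_le^{-\xi_lV}\Big\|_{L^2(i\RR)}
\]
for all finite sums with $b_l\in\CC$ and $\xi_l>0$.

\begin{lemma}\label{lem:rotate}
Suppose that $y(c\xi)=y(\xi)$ for all $\xi>0$. Let $V_0$ be sectorial and holomorphic near $\overline{\CC_0}$. If $y$ is $\Lambda$-bounded along $V_0(\zeta+1-J(\zeta))$ for every $J\in\mathcal A$, then $y$ is constant.
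\end{lemma}

\begin{proof}
\emph{Step 1: $y$ is $\Lambda$-bounded along every sectorial $V$.}
The function $\re V_0$ attains its minimum over $\overline{\CC_0}$ at a boundary point $i\tau_0$. Let $w(\zeta)=V_0(i\tau_0+\zeta)-V_0(i\tau_0)$, and choose an exponent $\nu\leq1/2$ which works for both $V$ and $V_0$. There is $A\geq2$ such that $\re w(\zeta)\geq\kappa|\zeta|^\nu$ for $|\zeta|\geq A$. By Harnack's inequality, $\re w(\zeta)\geq\kappa\re\zeta$ for $|\zeta|\leq A$. Since $\re w(i\tau)$ is minimal at $\tau=0$, it follows that $w'(0)$ is real and positive.

Let $W=V/w'(0)$. For $\veps=c^{-k}$, $k\geq1$, set
\[
\gamma_\veps(\zeta)=\veps^2\zeta+\frac{\veps W(\zeta)}{1+\veps W(\zeta)},\qquad V_\veps=\veps^{-1}w\circ\gamma_\veps.
\]
In the variable $\zeta'=i\tau_0+\veps^2\zeta$ we have $i\tau_0+\gamma_\veps(\zeta)=\zeta'+1-J(\zeta')$, where $J(\zeta')=1/(1+\veps W(\zeta))$ belongs to $\mathcal A$. Now $\Lambda$-boundedness is unaffected by this change of variable, by adding a constant to the function, and by multiplying it by $c^k$. So $y$ is $\Lambda$-bounded along $V_\veps$.

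As $\veps\to0$, $V_\veps\to V$ pointwise. By dominated convergence, it suffices to show that $\re V_\veps(i\tau)\geq\kappa|\tau|^\nu$ uniformly in $\veps$. If $|\gamma_\veps(i\tau)|\leq A$, then $\veps^2|\tau|\leq A+1$, and at $i\tau$
\[
\re V_\veps\geq\kappa\re\frac{W}{1+\veps W}\geq\kappa\min(|W|,1/\veps)\geq\kappa|\tau|^\nu.
\]
Otherwise $|\gamma_\veps(i\tau)|\geq\veps^2|\tau|/2$, and $\re V_\veps(i\tau)\geq\kappa\veps^{2\nu-1}|\tau|^\nu\geq\kappa|\tau|^\nu$.

\emph{Step 2: rotation.}
For $J\in\mathcal A$, the function $V=(2+\zeta-J(\zeta))^{1/2}$ is sectorial, with $|\arg V|\leq\pi/4$. By Step 1 there is an operator $Y$ on $H^2(\CC_0)$ with $\|Y\|\leq\Lambda$ and $Ye^{-\xi V}=y(\xi)e^{-\xi V}$ for $\xi>0$. The vector $e^{-\xi V}$ depends holomorphically on $\xi$ for $|\arg\xi|<\pi/4$. So $y$ extends holomorphically to this sector, the eigenvalue equation persists there, and $|y|\leq\Lambda$. The extension does not depend on $J$.

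Hence, for $|\vartheta|<\pi/4$, the function $\xi\mapsto y(e^{i\vartheta}\xi)$ satisfies the hypotheses of the lemma with $V_0=e^{i\vartheta}(1+\zeta)^{1/2}$ and with the same $\Lambda$. Repeating the argument, we extend $z\mapsto y(e^z)$ to an entire function bounded by $\Lambda$. By Liouville's theorem it is constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}
Choose a neighbourhood $\Omega$ of $0$ in $\DD^d$ which $U$ maps biholomorphically onto a polydisc $(2\delta\DD)^d$, and let $\Omega'\subset\Omega$ correspond to $(\delta\DD)^d$. Let $g_n\in A_0$ be the function $z\mapsto U(z)(n)$, so that $Tg_n=g_{n^c}$. On $\Omega$, write
\[
Xg_n=f_n\circ U,\qquad f_n(w)=\sum_m\mu_{m,n}\,w(m).
\]
Since $X$ commutes with $T$,
\begin{equation}\label{eq:comm}
f_{n^c}(w)=f_n(w^c).
\end{equation}

\emph{Step 1: a representation of $f_n$.}
Fix an admissible $\ba$ and write $\ba=\theta-\ell(\log p_1,\dots,\log p_d)$ with $\theta\in\mathfrak e$ and $\ell\in\RR$. For $t\in\RR$, put $v_t(\zeta)=v(\bx(t\theta),\zeta)-it\ell$. By \eqref{eq:v}, $v_{ct}(\lambda\zeta)=cv_t(\zeta)$. For an integer $R\geq0$, $t\in[0,2\pi]$ and $J\in\mathcal A$, set
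\[
\Theta(\zeta)=\Psi(\bx(t\theta),\lambda^R\gamma_J(\zeta)),\qquad V(\zeta)=V_{t,J}(\zeta)=v_t(\lambda^R\gamma_J(\zeta)).
\]
Then $U\circ\Theta=[e^{it\ba},V]$. Fix $R$ so large that, for all these $t$ and $J$, the maps $\Phi^{[r]}\circ\Theta$, $r\geq0$, take their values in $\Omega'$ and $|V|\leq2M\re V$. This is possible by Lemmas \ref{lem:poincare} and \ref{lem:sector}. The function $V$ is sectorial. By \eqref{eq:d}, $|\operatorname{Im}\xi|\leq\re\xi/(4M)$ on $\Sigma$, so
\begin{equation}\label{eq:angle}
\re(\xi V)\geq\tfrac12\re\xi\,\re V\qquad(\xi\in\Sigma).
\end{equation}

There is an open disc $O$ contained in $V_{t,J}(\CC_0)$ for all $t\in[0,2\pi]$ and $J\in\mathcal A$. Indeed, take a closed disc $\Delta\subset\CC_0$ on which $v_0$ is injective. By Rouch\'e's theorem, some disc $O_0$ lies in $v_t(\Delta)$ for all small $|t|$. So $c^kO_0\subset v_t(\lambda^k\Delta)$ for $t\in[0,2\pi]$ when $k$ is large. Rouch\'e's theorem also gives $\gamma_J(\CC_0)\supset\CC_3$. Hence $O=c^kO_0$ works for large $k$.

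Apply \eqref{eq:local} to $T^Rh$ and $c^{-R}t\theta$. In view of \eqref{eq:conj} and \eqref{eq:decay}, we obtain
\begin{equation}\label{eq:theta}
\|(Xh)\circ\Theta\|^2\leq\sum_{r\geq0}\rho^r\|(T^rh)\circ\Theta\|^2\qquad(h\in A_0),
\end{equation}
where the norms are those of $H^2(\CC_0)$. So the linear map $(\rho^{r/2}(T^rh)\circ\Theta)_{r\geq0}\mapsto(Xh)\circ\Theta$ is well defined and extends to a contraction on $\ell^2(H^2(\CC_0))$. This gives operators $Y_r$ on $H^2(\CC_0)$, depending on $t$ and $J$, such that
\[
\|Y_r\|\leq\rho^{r/2},\qquad(Xh)\circ\Theta=\sum_{r\geq0}Y_r\big((T^rh)\circ\Theta\big).
\]
Take $h=g_n$ and a point $\zeta\in\CC_0$ with $s=V(\zeta)\in O$. We get
\begin{equation}\label{eq:rep}
f_n([e^{it\ba},s])=\sum_{r\geq0}e^{ic^rta(n)}F_r(\log n),\qquad F_r(\xi)=\big(Y_re^{-c^r\xi V}\big)(\zeta).
\end{equation}
By \eqref{eq:angle}, $F_r$ is holomorphic on $\Sigma$, and $|F_r(\xi)|\leq C\rho^{r/2}\exp(-\kappa c^r)$ when $\xi\in\Sigma$ and $\re\xi\geq1/2$.

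\emph{Step 2: $\mu_{m,n}=0$ unless $m=n^{c^r}$ for some $r\geq0$.}
Fix $t\in[0,2\pi]$ with $t/2\pi$ irrational, and fix $J$, $\zeta$ and $s$ as above. Let $t'\in[0,2\pi]$ satisfy $c^k(t'-t)\in2\pi\ZZ$ for some $k\geq0$. Since $s\in O$, we also have a representation \eqref{eq:rep} at $(t',s)$, with functions $\widetilde F_r$. By \eqref{eq:comm}, $f_{n^{c^k}}$ takes the same value at $[e^{it\ba},s]$ and at $[e^{it'\ba},s]$. Therefore
\[
\sum_{r\geq0}e^{ic^r(c^kt)a(n)}(F_r-\widetilde F_r)(c^k\log n)=0\qquad\text{for all }n.
\]
Lemma \ref{lem:unique}(ii) gives $\widetilde F_r=F_r$. The numbers $t'$ considered are dense in $[0,2\pi]$. So
\[
\sum_m\mu_{m,n}\,m^{-s}e^{it'a(m)}=\sum_{r\geq0}e^{ic^rt'a(n)}F_r(\log n)
\]
for every $t'\in[0,2\pi]$, both sides being absolutely convergent Fourier series. Comparing coefficients,
\begin{equation}\label{eq:fourier}
\sum_{m:\ a(m)=k}\mu_{m,n}\,m^{-s}=\sum_{r:\ c^ra(n)=k}F_r(\log n)\qquad(k\in\ZZ).
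\end{equation}
If $k$ is not of the form $c^ra(n)$, the Dirichlet series on the left vanishes for all $s\in O$. Its coefficients are then zero.

Suppose that $m\neq n^{c^r}$ for all $r\geq0$. The conditions $a(n)\neq0$ and $a(m)/a(n)\notin\{1,c,c^2,\dots\}$ define a dense open cone of vectors $\ba\in\RR^d$. This cone contains an admissible vector. Hence $\mu_{m,n}=0$.

We may now write $f_n(w)=\sum_r\mu_r(n)\,w(n)^{c^r}$. By \eqref{eq:comm}, $\mu_r(n^c)=\mu_r(n)$.

\emph{Step 3: $\mu_r(n)$ does not depend on $n$.}
Fix $r$, an admissible $\ba$, and $t$ as in Step 2. If $a(n)\neq0$, then \eqref{eq:fourier} reads $F_r(\log n)=\mu_r(n)n^{-c^rs}$. This holds for every $\zeta$ in the nonempty open set $\CC_0\cap V^{-1}(O)$. So
\[
Y_r\big(n^{-c^rV}\big)=\mu_r(n)\,n^{-c^rV}\qquad(a(n)\neq0).
\]
For $\zeta_1,\zeta_2\in\CC_0$, the function
\[
\xi\mapsto\big(Y_re^{-c^r\xi V}\big)(\zeta_1)\,e^{-c^r\xi V(\zeta_2)}-\big(Y_re^{-c^r\xi V}\big)(\zeta_2)\,e^{-c^r\xi V(\zeta_1)}
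\]
therefore vanishes identically, by Lemma \ref{lem:unique}(i). Thus $Y_re^{-\xi V}=y(\xi)e^{-\xi V}$ for all $\xi\in\Sigma$. The function $y$ is holomorphic, $|y|\leq\rho^{r/2}$, and $y(c^r\log n)=\mu_r(n)$ whenever $a(n)\neq0$. By Lemma \ref{lem:unique}(i) again, $y$ does not depend on $J$, and $y(c\xi)=y(\xi)$.

Lemma \ref{lem:rotate} now applies with $\Lambda=\rho^{r/2}$ and $V_0(\zeta)=v_t\big(\lambda^R(\zeta+\frac1{\lambda-1})\big)$. So $y$ is constant. Given two integers $n$ and $n'$, some admissible $\ba$ satisfies $a(n)a(n')\neq0$. Hence $\mu_r(n)=\mu_r$ for all $n$, with $|\mu_r|\leq\rho^{r/2}$.

\emph{Step 4: conclusion.}
We have proved that $Xg_n=\sum_r\mu_rT^rg_n$ on $\Omega$. Let $h\in A_0$. Composing the Taylor polynomials of $h\circ U^{-1}$ with $U$, we get finite combinations $h_k$ of the $g_n$ such that $|h(z)-h_k(z)|\leq\veps_k|z|$ on $\Omega'$, with $\veps_k\to0$. Hence $\|(T^r(h-h_k))\circ\Theta\|\leq C\veps_k\exp(-\kappa c^r)$. By \eqref{eq:theta},
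\[
(Xh)\circ\Theta=\lim_k\,(Xh_k)\circ\Theta=\sum_r\mu_r(T^rh)\circ\Theta.
\]
The series $\sum_r\mu_rT^rh$ converges locally uniformly on $\DD^d$, because $|T^rh(z)|\leq\|h\|_\infty\max_l|z_l|^{c^r}$. The holomorphic function $Xh-\sum_r\mu_rT^rh$ vanishes at $[e^{it\theta},s]$ for all $s$ in a nonempty open subset of $\CC_0$. By the uniqueness theorem for Dirichlet series, all its Taylor coefficients are zero.\qed

\section{Generic symbols have a minimal commutant}\label{sec:proof}

For $N\geq2$, let $\mathcal U_N$ be the set of $\varphi\in\K_c$ such that $\delta_N(X,T_\varphi)<1/N$ for every contraction $X$ commuting with $T_\varphi$.

\begin{lemma}\label{lem:dense}
Each $\mathcal U_N$ is open and dense in $\K_c$.
\end{lemma}

\begin{proof}
Suppose that $\varphi_j\to\varphi$ and that $X_j\in\{T_{\varphi_j}\}'$ are contractions with $\delta_N(X_j,T_{\varphi_j})\geq1/N$. A weak cluster point $X$ of $(X_j)$ commutes with $T_\varphi$ and satisfies $\delta_N(X,T_\varphi)\geq1/N$. So $\mathcal U_N$ is open.

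Suppose that $\mathcal U_N$ is not dense. By Lemma \ref{lem:complete}, it misses a ball $\mathcal B$ centred at a regular symbol $\varphi_0$. Choose $d\geq8M+1$ such that $\psi_0\in A(\DD^d)$ and $p_d\geq N$. As $K\to\infty$, $\psi_*\to\psi_0$ uniformly on each set $\{z\in\overline\DD^d:|1-Z|\geq\veps\}$, and in particular at $z=0$. By Lemma \ref{lem:slab}, we can fix $K\geq K(d)$ with the following property: if $\psi\in A(\DD^d)$ is uniformly close enough to $\psi_*$ and $\inf\re\psi>0$, then $cs+\psi\in\mathcal B$.

The range of $\Pi_N$ lies in $H$, so $\delta_N$ makes sense for operators on $H$. Let $\mathcal X$ be the set of contractions $X$ on $H$ which commute with the model operator $T$ and satisfy $\delta_N(X,T)\geq1/N$. It is weakly compact.

Let $I$ be a filter and let $\varphi_j=cs+\psi_j$ be given by Proposition \ref{prop:filter}. For large $j$ we have $\varphi_j\in\mathcal B$. So there is a contraction $X_j\in\{T_{\varphi_j}\}'$ with $\delta_N(X_j,T_{\varphi_j})\geq1/N$. Since $H$ reduces $T_{\varphi_j}$, the compression of $X_j$ to $H$ commutes with $T_j$, and it has the same value of $\delta_N$. A weak cluster point of these compressions belongs to $\mathcal X$ and satisfies \eqref{eq:filter}.

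By Proposition \ref{prop:select}, some $X\in\mathcal X$ satisfies \eqref{eq:local}. Proposition \ref{prop:rigid} then gives $\delta_N(X,T)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal V_N$ be the set of $\varphi\in\K_c$ such that, for every contraction $X\in\{T_\varphi\}'$, there is a polynomial $Q$ with
\begin{equation}\label{eq:approx}
\|Q(T_\varphi)\|<2\qquad\text{and}\qquad\|\Pi_N(X-Q(T_\varphi))\Pi_N\|<1/N.
\end{equation}
Call a contraction $X\in\{T_\varphi\}'$ a witness for $\varphi$ if there is no such $Q$. Suppose that $\varphi_j\to\varphi$ and that $X_j$ is a witness for $\varphi_j$. Then every weak cluster point $X$ of $(X_j)$ is a witness for $\varphi$. Indeed, a polynomial satisfying \eqref{eq:approx} for $(X,\varphi)$ would also satisfy it for some $(X_j,\varphi_j)$. So $\mathcal V_N$ is open.

Let $\varphi_0$ be regular. By Lemma \ref{lem:dense} and Baire's theorem, there are $\varphi_j\in\bigcap_{N'}\mathcal U_{N'}$ tending to $\varphi_0$. Suppose that infinitely many $\varphi_j$ have a witness $X_j$. Since $\delta_{N'}$ is nondecreasing in $N'$, we have $\delta_{N'}(X_j,T_{\varphi_j})=0$ for all $N'$. A weak cluster point $X$ of $(X_j)$ is then a witness for $\varphi_0$ which satisfies \eqref{eq:formal}. By Proposition \ref{prop:series}, $X$ is a norm limit of polynomials in $T_{\varphi_0}$, which is impossible for a witness. Hence $\varphi_j\in\mathcal V_N$ for large $j$, and $\mathcal V_N$ is dense.

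Let $\varphi$ belong to the dense $G_\delta$ set $\bigcap_N\mathcal V_N$, and let $A$ be a contraction commuting with $C_\varphi=1\oplus T_\varphi$. The powers $C_\varphi^k$ converge weakly to the projection $1\oplus0$. So this projection lies in the weak closure of $\alg(C_\varphi)$ and commutes with $A$. Therefore $A=\mu\oplus X$ with $\mu\in\CC$ and $X\in\{T_\varphi\}'$. If $Q_N$ is given by \eqref{eq:approx}, then $Q_N(T_\varphi)\to X$ weakly. Consequently
\[
Q_N(C_\varphi)+(\mu-Q_N(1))(1\oplus0)\longrightarrow A
\]
weakly, and $A$ belongs to the weak closure of $\alg(C_\varphi)$.
\end{proof}

The proof gives no explicit symbol, and Theorems \ref{thm:main} and \ref{thm:large} do not amount to a characterization. By Theorem \ref{thm:large}, an example must involve every prime, and the ranges of all its iterates must approach the imaginary axis.

\begin{question}
Let $c\geq2$, and let $a_p>0$, for $p$ prime, satisfy $\sum_pa_p<\infty$. Does the symbol $cs+\sum_pa_p(1-p^{-s})$ induce an operator with a minimal commutant?
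\end{question}

Our argument needs many variables, through \eqref{eq:d}, and so it does not apply to the disc.

\begin{question}
Is there a self-map $\phi$ of $\DD$ with $\phi(0)=\phi'(0)=0$ such that $C_\phi$ has a minimal commutant on $H^2(\DD)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bwy} F. Bayart, M. Wang and X. Yao, \emph{Commutants of composition operators on function spaces of several complex variables}, arXiv:2608.00448.

\bibitem{by} F. Bayart and X. Yao, \emph{K\"onigs maps and commutants of composition operators on the Hardy-Hilbert space of Dirichlet series}, arXiv:2406.19737.

\bibitem{em} T. Eisner and T. M\'atrai, \emph{On typical properties of Hilbert space operators}, Israel J. Math. \textbf{195} (2013), 247--281.

\bibitem{gh} J. Gordon and H. Hedenmalm, \emph{The composition operators on the space of Dirichlet series with square summable coefficients}, Michigan Math. J. \textbf{46} (1999), 313--329.

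\bibitem{hls} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), 1--37.

\bibitem{llpr} M. Lacruz, F. Le\'on-Saavedra, S. Petrovic and L. Rodr\'iguez-Piazza, \emph{Composition operators with a minimal commutant}, Adv. Math. \textbf{328} (2018), 890--927.

\bibitem{qs} H. Queff\'elec and K. Seip, \emph{Approximation numbers of composition operators on the $H^2$ space of Dirichlet series}, J. Funct. Anal. \textbf{268} (2015), 1612--1648.

\bibitem{rudin} W. Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, 1987.

\bibitem{sw} A. L. Shields and L. J. Wallen, \emph{The commutants of certain Hilbert space operators}, Indiana Univ. Math. J. \textbf{20} (1971), 777--788.

\bibitem{wy} M. Wang and X. Yao, \emph{Commutants of diagonal operators}, arXiv:2611.22802.

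\end{thebibliography}
\end{document}
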